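\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\Fc}{\mathcal{F}_{\rm c}}
\newcommand{\MC}{\mathcal{M}_{\rm c}}
\newcommand{\run}{\operatorname{run}}

\title{Bounded free Motzkin paths and walks in a rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Cho, Huh, Nam, and Sohn that bounded free Motzkin paths touching a boundary line are in bijection with Motzkin prefixes of a given maximum height. Both sets come from a single set of walks in a rectangle, one by subtracting the two coordinates and the other by adding them. The resulting bijection reads a path once and keeps one counter. As an application, we also recover a correspondence between cornerless paths.
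\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The aim of this paper is to give a simple explanation of a correspondence between two families of paths in a strip, which was studied in \cite{CHNS,Cigler,Dershowitz,GP}.

We record a \emph{path} of length $n$ by its heights $(h_0,h_1,\dots,h_n)$. These are integers, and each step $h_t-h_{t-1}$ is one of $u=1$ (\emph{up}), $d=-1$ (\emph{down}), and $f=0$ (\emph{flat}). The path is a \emph{free Motzkin path} if $h_0\in\{0,1\}$ and $h_n=0$. It is a \emph{Motzkin prefix} if $h_0=0$ and no height is negative.

We use the notation of \cite{CHNS}. Among the paths with $m$ non-flat steps and $r$ flat steps, $\F(m,r,k)$ consists of the free Motzkin paths in the strip $-\lf k/2\rf\le y\le\lceil k/2\rceil$, and $\M(m,r,k)$ consists of the Motzkin prefixes in the strip $0\le y\le k$. Write $L_k$ for the line
\[
y=\begin{cases}
(k+1)/2 & \text{if $k$ is odd},\\
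-k/2 & \text{if $k$ is even}.
\end{cases}
\]
The paths of $\F(m,r,k)$ that touch $L_k$ form the set $\oF(m,r,k)$, and the paths of $\M(m,r,k)$ that touch $y=k$ form the set $\oM(m,r,k)$. We give a new proof of the main theorem of Cho, Huh, Nam, and Sohn \cite{CHNS}.

\begin{thm}\label{thm:main}
For all integers $m,r,k\ge 0$, there is an explicit bijection $\Phi_k:\F(m,r,k)\to\M(m,r,k)$ that maps $\oF(m,r,k)$ onto $\oM(m,r,k)$.
\end{thm}

The whole proof is in Sections~\ref{sec:walks} and~\ref{sec:map}, and it uses no earlier result.

Cigler \cite{Cigler} proved that $|\F(m,0,k)|=|\M(m,0,k)|$ by means of adjacency matrices, and asked for a simple bijection. Inserting flat steps and subtracting turns his identity into $|\oF(m,r,k)|=|\oM(m,r,k)|$, but does not supply a map. Gu and Prodinger \cite{GP} found a recursive bijection for $r=0$, treating the four parities of $(m,k)$ separately. The map of \cite{CHNS} builds on theirs. It cuts a path into as many as eleven pieces, distinguishes five cases, and needs separate inductions to show that it is well defined and invertible. The simplest earlier bijection that we know is due to Dershowitz \cite{Dershowitz}, who proved a more general symmetry for paths without flat steps. He recodes each step as moving toward or away from a center line, cuts the path at a first passage, and moves the reversed initial piece to the end. A second procedure locates the cut for the inverse, and the touching condition is not part of his theorem.

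Our proof does not cut paths and has no recursion on $k$. We exhibit one set of walks in a rectangle whose two diagonal projections are $\F(m,r,k)$ and $\M(m,r,k)$. Invertibility and the bounds both follow by listing the arrows at a single vertex, and the two touching conditions become the same condition, namely that the walk meets the top row.

Two ingredients are known in other settings. Relating two graphs through a third, to which the walks of one lift uniquely forward and those of the other lift uniquely backward, is the idea of Parry's finite equivalence theorem in symbolic dynamics (see \cite[Chapter~8]{LM}). The scaffoldings of Courtiel, Elvey Price, and Marcovici \cite{CEM} use a similar idea for bounded Motzkin paths and walks in a triangle. Also, the counter in Remark~\ref{rem:counter} is the finite-capacity carrier of the box-ball system of Takahashi and Matsukidaira \cite{TM}; see \cite{CS} for its reversibility and its relation to Pitman's transformation. We have not seen either ingredient applied to the present problem.

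The rest of the paper is not needed for Theorem~\ref{thm:main}. In Section~\ref{sec:runs}, we show that $\Phi_k$ changes the number of runs by at most one, as the map of \cite{CHNS} does. In Section~\ref{sec:cornerless}, a variant of $\Phi_k$ gives a correspondence between the sets of cornerless paths that are used in \cite{CHNS} to count self-conjugate $t$-core partitions.

\section{Bijection}\label{sec:bijection}

For integers $a,b\ge 0$, let $G_{a,b}$ be the directed graph on the lattice points $(i,j)$ with $0\le i\le a$ and $0\le j\le b$ that has the following arrows (see Figure~\ref{fig:graph}):
\begin{itemize}
\item a loop at every vertex;
\item both arrows $(i,j)\leftrightarrows(i+1,j)$ between horizontal neighbors;
\item the arrows $(a,j)\to(a,j+1)$ going up the right side, and the arrows $(0,j+1)\to(0,j)$ going down the left side.
\end{itemize}
A \emph{walk} always follows the arrows.

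\begin{figure}[hbt]
\centering
\begin{tikzpicture}[>=stealth]
\foreach \x in {0,1,2}{
  \foreach \y in {0,1,2,3}{
    \node[circle,draw,inner sep=2pt] (v\x\y) at (1.3*\x,0.85*\y) {};}}
\foreach \p in {00,01,11,12,22,23}{\fill (v\p) circle (2.9pt);}
\foreach \y in {0,1,2,3}{
  \draw[<->] (v0\y) -- (v1\y);
  \draw[<->] (v1\y) -- (v2\y);}
\foreach \y/\z in {0/1,1/2,2/3}{
  \draw[->,thick] (v2\y) -- (v2\z);
  \draw[->,thick] (v0\z) -- (v0\y);}
\node[left] at (-0.15,0) {$(0,0)$};
\node[left] at (-0.15,2.55) {$(0,b)$};
\node[right] at (2.75,0) {$(a,0)$};
\node[right] at (2.75,2.55) {$(a,b)$};
\end{tikzpicture}
\caption{The graph $G_{2,3}$ without its loops. The black vertices form the staircase $\Delta$ for $k=5$.}
\label{fig:graph}
\end{figure}

\subsection{Maps $\sigma$ and $\delta$}\label{sec:walks}

Put
\[
\sigma(i,j):=j+i \quad\text{and}\quad \delta(i,j):=j-i.
\]
Applying these to each vertex of a walk $W$ gives two paths $\sigma(W)$ and $\delta(W)$. In both, the flat steps come exactly from the loops of $W$.

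\begin{lem}\label{lem:lift}
Let $v$ be a vertex of $G_{a,b}$.
\begin{enumerate}
\item[(a)] The map $\sigma$ is a bijection from the walks starting at $v$ to the paths in the strip $0\le y\le a+b$ starting at height $\sigma(v)$.
\item[(b)] The map $\delta$ is a bijection from the walks ending at $v$ to the paths in the strip $-a\le y\le b$ ending at height $\delta(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Besides the loop, the arrows leaving $w=(i,j)$ are the following.
\begin{itemize}
\item One raises $\sigma$, unless $\sigma(w)=a+b$. It goes right if $i<a$, and up if $i=a$.
\item One lowers $\sigma$, unless $\sigma(w)=0$. It goes left if $i>0$, and down if $i=0$.
\end{itemize}
So each step in the strip from height $\sigma(w)$ comes from exactly one arrow leaving $w$, and a path lifts uniquely, one step at a time.

(b) The reflection $(i,j)\mapsto(a-i,j)$ turns $G_{a,b}$ into the same graph with all arrows reversed, and $\sigma(a-i,j)=\delta(i,j)+a$. Hence (b) is (a) read backward.
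\end{proof}

\subsection{Map $\Phi_k$}\label{sec:map}

We write $\overleftarrow{P}$ for the path whose heights are those of $P$ in reverse order.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a=\lf k/2\rf$, $b=\lceil k/2\rceil$, and $\epsilon=(-1)^{k+1}$. Then $L_k$ is the line $y=\epsilon b$, and the strip of $\F(m,r,k)$ is $-a\le y\le b$. Multiplication by $\epsilon$ preserves this strip, since $a=b$ when $\epsilon=-1$. The set
\[
\Delta:=\{v : \epsilon\delta(v)\in\{0,1\}\}
\]
is a staircase of vertices from $(0,0)$ to $(a,b)$. For each $0\le h\le k$, it has exactly one vertex with $\sigma=h$, namely $(\lf h/2\rf,\lceil h/2\rceil)$ for odd $k$ and $(\lceil h/2\rceil,\lf h/2\rf)$ for even $k$. Its only vertex in the top row $j=b$ is $(a,b)$.

Let $\W$ be the set of walks from $\Delta$ to $(0,0)$ with $r$ loops and $m$ other arrows. By Lemma~\ref{lem:lift}(b) with $v=(0,0)$ and the definition of $\Delta$, the map $W\mapsto\epsilon\delta(W)$ is a bijection from $\W$ to $\F(m,r,k)$. By Lemma~\ref{lem:lift}(a), every path in the strip $0\le y\le k$ is $\sigma(W)$ for exactly one walk $W$ starting in $\Delta$, and the path ends at height $0$ exactly when $W$ ends at $(0,0)$. So $W\mapsto\overleftarrow{\sigma(W)}$ is a bijection from $\W$ to $\M(m,r,k)$. We obtain the bijection
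\[
\Phi_k:\ \epsilon\delta(W)\longmapsto\overleftarrow{\sigma(W)}\qquad(W\in\W).
\]

The path $\epsilon\delta(W)$ touches $L_k$ if and only if $W$ visits $(0,b)$, and $\sigma(W)$ touches $y=k$ if and only if $W$ visits $(a,b)$. A walk in $\W$ that meets the top row visits both of these corners, because it can start in or enter that row only at $(a,b)$, and can end in or leave it only at $(0,b)$. Therefore $\Phi_k$ maps $\oF(m,r,k)$ onto $\oM(m,r,k)$.
\end{proof}

\begin{rem}\label{rem:counter}
Tracing $W$ backward from $(0,0)$ requires only its first coordinate $i$, so $\Phi_k(P)$ can be computed as follows. Start with $i=0$ and read the steps $s$ of $\epsilon P$ from last to first.
\begin{quote}
If $0\le i+s\le\lf k/2\rf$, then add $s$ to $i$ and write $s$. Otherwise, write $-s$.
\end{quote}
The steps written are those of $\Phi_k(P)$, from first to last.
\end{rem}

\begin{ex}
Let $P=dufuuuddddu\in\oF(10,1,5)$. We fill in the walk in $G_{2,3}$ from right to left, and then add its coordinates.
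\[
\begin{array}{c|rrrrrrrrrrrr}
\delta & 0&-1&0&0&1&2&3&2&1&0&-1&0\\ \hline
i      & 1& 2&2&2&2&1&0&0&0&0& 1&0\\
j      & 1& 1&2&2&3&3&3&2&1&0& 0&0\\ \hline
\sigma & 2& 3&4&4&5&4&3&2&1&0& 1&0
\end{array}
\]
The last row, read backward, gives $\Phi_5(P)=uduuuuudfdd\in\oM(10,1,5)$. To invert the map, start at the vertex $(1,1)$ of $\Delta$ with $\sigma=2$ and fill in the same table from left to right.
\end{ex}

\subsection{A property of $\Phi_k$}\label{sec:runs}

Let $\run(P)$ be the number of maximal blocks of equal steps that remain after the flat steps of $P$ are deleted. A \emph{corner} of a path is the vertex between two consecutive steps $ud$ or $du$. Thus a path $P$ of positive length with no flat step has $\run(P)-1$ corners.

\begin{prop}\label{prop:run}
Let $W$ be a walk in $G_{a,b}$. Put $\alpha=1$ (resp.\ $\omega=1$) if its first (resp.\ last) arrow other than a loop is vertical, and $\alpha=0$ (resp.\ $\omega=0$) otherwise. Then
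\[
\run(\sigma(W))-\run(\delta(W))=\alpha-\omega.
\]
In particular, $|\run(\Phi_k(P))-\run(P)|\le 1$ for every $P\in\F(m,r,k)$.
\end{prop}

\begin{proof}
We may assume that $W$ has positive length and no loops. Two consecutive arrows that are both horizontal or both vertical give a corner in both paths or in neither. A horizontal arrow followed by a vertical one is right-up or left-down, and gives a corner in $\delta(W)$ only. A vertical arrow followed by a horizontal one is up-left or down-right, and gives a corner in $\sigma(W)$ only. The number of changes from vertical to horizontal, minus the number of changes from horizontal to vertical, is $\alpha-\omega$.
\end{proof}

\section{Cornerless paths}\label{sec:cornerless}

In this section, $m$ and $k$ are positive. The map of \cite{CHNS} satisfies an exact formula for the number of runs. We get the same formula by letting the rectangle depend on the parity of $m$.

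\begin{prop}\label{prop:exact}
There is an explicit bijection $\Psi:\F(m,0,k)\to\M(m,0,k)$ such that $\run(\Psi(P))=\run(P)-\omega(P)$. Here, $\omega(P)=1$ if $P$ starts with $u$ (resp.\ $d$) for odd (resp.\ even) $m$, and $\omega(P)=0$ otherwise.
\end{prop}

\begin{proof}
Let $e\in\{0,1\}$ have the parity of $m$, and take $b=\lf (k-e)/2\rf$ and $a=k-b$, so that $a\ge b+e$. The vertices of $G_{a,b}$ with $\delta=-e$ form the diagonal $D=\{(j+e,j):0\le j\le b\}$. On $D$, the map $\sigma$ takes each value $0\le h\le k$ with the parity of $m$ exactly once. For a walk $W$ of length $m$ from $D$ to $(0,0)$ with no loops, put
\[
S=\overleftarrow{\sigma(W)}
\quad\text{and}\quad
P=\begin{cases}
1+\overleftarrow{\delta(W)} & \text{if $m$ is odd},\\
-\overleftarrow{\delta(W)} & \text{if $m$ is even}.
\end{cases}
\]
In both cases, the change of heights carries the strip $-a\le y\le b$ onto the strip $-\lf k/2\rf\le y\le\lceil k/2\rceil$, and $P$ goes from height $e$ to height $0$. By Lemma~\ref{lem:lift}, the maps $W\mapsto P$ and $W\mapsto S$ are bijections onto $\F(m,0,k)$ and $\M(m,0,k)$, respectively. Define $\Psi(P):=S$.

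No vertical arrow starts in $D$, so $\alpha=0$ in Proposition~\ref{prop:run}. The last arrow of $W$ is vertical exactly when it is $(0,1)\to(0,0)$, that is, when $\omega(P)=1$. The formula follows.
\end{proof}

Following \cite{CHNS}, let $\Fc(m,r,k)$ consist of the paths in $\F(m,r,k)$ that have no corner and whose first step is not $d$ (resp.\ $u$) for odd (resp.\ even) $m$. Let $\MC(m,r,k)$ consist of the paths in $\M(m,r,k)$ that have no corner and whose last step is $f$.

\begin{cor}\label{cor:cornerless}
For every $r\ge 0$, there is an explicit bijection between $\Fc(m,r,k)$ and $\MC(m,r,k)$.
\end{cor}

\begin{proof}
A path in $\Fc(m,r,k)$ arises from a unique $P\in\F(m,0,k)$ by distributing $r$ flat steps among its $m+1$ vertices. The vertices that must receive a flat step are the corners and, if $\omega(P)=0$, the initial vertex. There are $\run(P)-\omega(P)$ of them. Likewise, a path in $\MC(m,r,k)$ arises from a unique $S\in\M(m,0,k)$, where the corners and the final vertex must receive a flat step. There are $\run(S)$ of them. For $S=\Psi(P)$, the two numbers agree. Match these vertices of $P$ and $S$ from left to right, do the same with the remaining vertices, and give matched vertices the same number of flat steps.
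\end{proof}

\begin{rem}
Unlike $\Phi_k$ and the map of \cite{CHNS}, the map $\Psi$ need not respect the touching conditions. For example, it fixes $uudd$ when $k=3$. The application to self-conjugate $t$-cores in \cite{CHNS} needs only the sets in Corollary~\ref{cor:cornerless}. Moreover, the cornerless paths that touch the boundary lines form the sets $\Fc(m,r,k)\setminus\Fc(m,r,k-1)$ and $\MC(m,r,k)\setminus\MC(m,r,k-1)$, where the subtracted sets are empty for $k=1$. So the corollary shows that these are equinumerous as well.
\end{rem}

\begin{thebibliography}{9}

\bibitem{CHNS}
H. Cho, J. Huh, H. Nam, and J. Sohn, \emph{Combinatorics on bounded free Motzkin paths and its applications}, Electron. J. Combin. \textbf{30}(1) (2023), \#P1.52.

\bibitem{Cigler}
J. Cigler, \emph{Some remarks and conjectures related to lattice paths in strips along the $x$-axis}, arXiv:1501.04750.

\bibitem{CEM}
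J. Courtiel, A. Elvey Price, and I. Marcovici, \emph{Bijections between walks inside a triangular domain and Motzkin paths of bounded amplitude}, arXiv:2007.08868.

\bibitem{CS}
D. A. Croydon and M. Sasada, \emph{Duality between box-ball systems of finite box and/or carrier capacity}, RIMS K\^oky\^uroku Bessatsu \textbf{B79} (2020), 63--107.

\bibitem{Dershowitz}
N. Dershowitz, \emph{Between Broadway and the Hudson: A bijection of corridor paths}, J. Integer Seq. \textbf{24} (2021), Article 21.2.8.

\bibitem{GP}
N. S. S. Gu and H. Prodinger, \emph{Combinatorics on lattice paths in strips}, arXiv:2004.00684.

\bibitem{LM}
D. Lind and B. Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge University Press, 1995.

\bibitem{TM}
D. Takahashi and J. Matsukidaira, \emph{Box and ball system with a carrier and ultradiscrete modified KdV equation}, J. Phys. A \textbf{30} (1997), L733--L739.

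\end{thebibliography}

\end{document}
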